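\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\rd}{{\rm d}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cA}{{\cal A}}
\newcommand{\TT}{{\rm TT}}

\begin{document}

\begin{center}
{\LARGE\bf Stability of Black Holes with Time-like Scalar Hair\\[4pt] beyond the Decoupling Limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Black holes in shift-symmetric scalar-tensor theories can carry hair with a time-like gradient. Their stability depends on the even-parity sector, in which the scalar mixes with gravitational waves. We compute the short-wavelength dispersion relation of all three propagating modes in closed form, keeping this mixing exactly and assuming no symmetry of the background. It applies to Horndeski theories with arbitrary $G_2(X)$, $G_3(X)$, $G_4(X)$ and to the DHOST theories related to them by field redefinitions. It shows that the instability of stealth Schwarzschild extends to any solution with the same asymptotics, rotating or not. In spherical symmetry it gives three conditions that are sufficient and, apart from marginal cases, necessary for the absence of ghost and gradient instabilities. We apply these to the known power-law family of asymptotically flat black holes with primary hair. For positive hair parameter, every solution is unstable. For negative hair parameter and mass above an explicit bound, the whole exterior is free of ghost and gradient instabilities and is shielded from the interior for all modes. The latter black holes have an explicit realization within Horndeski theory.
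\end{abstract}

\tableofcontents

\section{Introduction}

Gravitational-wave detections~\cite{LIGO} and horizon-scale images~\cite{EHT} have made it possible to ask whether astrophysical black holes are those of General Relativity (GR). Any alternative must pass a theoretical test before it is compared with data. If short-wavelength perturbations carry negative kinetic energy, or grow at a rate proportional to their wavenumber, the solution cannot describe the end state of a merger.

Scalar-tensor theories of the Horndeski~\cite{Horndeski,KYY}, GLPV~\cite{GLPV} and DHOST~\cite{LN,CKT,BLN} types supply many candidates. With a shift symmetry, the scalar can grow linearly in time around a stationary black hole~\cite{Mukohyama,BC,KT}. The best-studied examples are the stealth solutions, whose metric is that of GR and may be rotating~\cite{Kerr}. On stealth Schwarzschild the scalar mode is either strongly coupled or subject to a gradient instability~\cite{dRZ,KTW,TM}, which suggested that Horndeski theories admit no healthy time-dependent hair~\cite{KTW}. Attention has since turned to non-stealth solutions, notably the exact black holes with primary hair~\cite{BCKLN,BCHH,BCN}.

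An effective field theory (EFT) for general backgrounds with time-like hair was developed in~\cite{MY,KNTW,MTY}. Khoury, Noumi, Trodden and Wong~\cite{KNTW} used it to analyze the odd-parity sector, and to constrain the scalar sector one operator at a time in the decoupling limit. They left open the coupled even-parity problem and the case of rotation. Later work has treated the monopole, both in the EFT~\cite{MTTY} and in covariant theories~\cite{Radial,KV,BNI}. For black holes with primary hair, the axial~\cite{Axial}, monopole~\cite{Radial} and dipole~\cite{Dipole} sectors are understood, and the last two have positive spectra for suitable boundary conditions. The even modes with $\ell\ge2$, where the scalar couples to a graviton, are described as open in~\cite{Dipole}. Stable quasi-stationary black holes have been found for the cubic Galileon~\cite{SN}, where the scalar can be demixed from the gravitons at short wavelengths. On the formal side, Reall~\cite{Reall}, building on~\cite{TO,PR}, proved that the characteristic polynomial of a Horndeski theory is the product of a quadratic and a quartic.

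In this paper we obtain that quartic explicitly, for theories without $G_5$, and use it to decide the question of ghost and gradient stability without a decoupling limit. The calculation is short because one can derive, before perturbing, an exact first-order evolution equation for the lapse. The dispersion relation is Eq.~\eqref{eq:P}. Its consequence for asymptotically stealth solutions is given in Sec.~\ref{sec:nogo}, and the criterion for spherical backgrounds in Sec.~\ref{sec:criterion}. In Sec.~\ref{sec:BH} we show that the sign of the primary hair separates unstable black holes from ones that are stable at sufficiently large mass. Throughout, stability refers to ghost and gradient instabilities, as defined in Sec.~\ref{sec:def}. We do not address the low-frequency spectrum.

\section{Unitary-gauge action and field equations}\label{sec:setup}

We set $M_{\rm Pl}^2=2$ and start from
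\begin{equation}\label{eq:H}
{\cal L}=G_2(X)+G_3(X)\Box\phi+G_4(X)R+G_{4,X}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]\,,\qquad X=-\tfrac12(\partial\phi)^2>0\,.
\end{equation}
In the gauge $\phi=q\tau$, with lapse $N_{\rm H}$, we have $X=q^2/2N_{\rm H}^2$. Up to a total derivative, the Lagrangian becomes~\cite{GLPV}
\begin{equation}
{\cal L}=G_2+QK+\cA\,(K_{ij}K^{ij}-K^2)+G_4\hat R\,,\qquad \cA=G_4-2XG_{4,X}\,,
\end{equation}
where $Q(X)$ is determined by $G_3$ and hats denote curvatures of the spatial metric $h_{ij}$. In GLPV theories $\cA(X)$ is an independent function.

We take $\cA>0$ and absorb it by defining a new lapse $N=N_{\rm H}/\cA$, assuming this map to be invertible. From now on $K_{ij}=\dot h_{ij}/2N$, where a dot means $\partial_\tau$ minus the Lie derivative along the shift $N^i$. The action is then
\begin{equation}\label{eq:S}
S=\int\rd\tau\,\rd^3x\sqrt h\,\Big[N\cK+F(N)\hat R+U(N)+NQ(N)K\Big]\,,
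\end{equation}
with $F=N_{\rm H}G_4$, $U=N_{\rm H}G_2$, and
\begin{equation}
\Pi^{ij}=K^{ij}-Kh^{ij}\,,\qquad \cK=\Pi^{ij}K_{ij}\,.
\end{equation}
Generic quadratic DHOST theories of class Ia are brought to the same form by an additional rescaling of $h_{ij}$~\cite{CKT,BLN}. This economical frame was emphasized in~\cite{LNR}.

A prime denotes $\rd/\rd N$. We assume $F>0$, as the gravitons require, and $F'\neq0$. The Horndeski relation for $\cA$ reads $\cA=\rd F/\rd N_{\rm H}$. Hence any action~\eqref{eq:S} is a Horndeski theory when written in terms of a lapse satisfying
\begin{equation}\label{eq:NH}
N_{\rm H}\,\rd N_{\rm H}=N\,\rd F\,.
\end{equation}

Varying $N$, $N^i$ and $h_{ij}$, and eliminating the trace of the last equation, gives
\begin{align}
\cK&=F'\hat R+U'+NQ'K\,;\label{eq:ham}\\
D_j\Pi^{ij}&=-\tfrac12D^iQ\,;\label{eq:mom}\\
\dot K^i{}_j+NKK^i{}_j&=D^iD_jF-F\hat R^i{}_j+\tfrac14\delta^i_j\big(F\hat R-U-N\cK+\dot Q\big)\,.\label{eq:evo}
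\end{align}
It is convenient to define
\begin{gather}
W=F-NF'\,,\qquad V=U-NU'\,,\qquad Y=2F'Q'+N(F'Q''-F''Q')\,,\\
\Sigma=F''\hat R+U''+(2Q'+NQ'')K+\tfrac34NQ'^2\,.
\end{gather}
Note that $W=0$ for constant $G_4$.

When~\eqref{eq:ham} is differentiated in time, all second spatial derivatives of $N$ cancel (Appendix~\ref{app:bg}). What remains is the scalar field equation in the form
\begin{equation}\label{eq:Ndot}
\Sigma\dot N=(Vh^{ij}-2W\hat G^{ij})K_{ij}+(2F''\Pi^{ij}+Yh^{ij})D_iND_jN+\tfrac14NQ'\big(F\hat R+3U+3N\cK\big)\,,
\end{equation}
where $\hat G_{ij}$ is the spatial Einstein tensor.

\section{Perturbations away from the decoupling limit}

\subsection{The St\"uckelberg field and the constraints}

Around an arbitrary solution, we write
\begin{align}\label{eq:stuck}
\delta N&=\dot\pi+n\,;\nonumber\\
\delta N^i&=\chi D^iN-ND^i\chi+n^i\,,\qquad \chi\equiv F'\pi\,;\\
\delta h_{ij}&=\big(2K_{ij}+\tfrac12NQ'h_{ij}\big)\pi+\gamma_{ij}\,.\nonumber
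\end{align}
By~\eqref{eq:NH}, the terms with derivatives of $\pi$ are those generated in the Horndeski frame by a normal displacement of the slices through a proper time $N\chi/N_{\rm H}$. The fields $(\pi,n,n^i,\gamma_{ij})$ are therefore algebraically related to the covariant perturbations $(\delta\phi,\delta g_{\mu\nu})$. They obey second-order equations, whose two-derivative terms govern short wavelengths. We write $\simeq$ for equality up to terms with fewer than two derivatives on the perturbations.

From~\eqref{eq:stuck}, up to terms with no derivatives,
\begin{equation}\label{eq:dK}
\delta K^i{}_j=D^iD_j\chi+\tfrac14Q'\dot\pi\,\delta^i_j+\frac1{2N}\big(\dot\gamma^i{}_j-D^in_j-D_jn^i\big)\,.
\end{equation}
We also need
\begin{equation}\label{eq:dG}
\delta\hat G^{ij}\simeq\tfrac12\epsilon^{ikl}\epsilon^{jmn}\partial_k\partial_m\delta h_{ln}\,,\qquad
\delta\hat R\simeq(2\Pi^{ij}-NQ'h^{ij})\partial_i\partial_j\pi+\partial_i\partial_j\gamma^{ij}-\partial^2\gamma^i{}_i\,.
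\end{equation}

Consider a wave covector $\zeta=(\omega,k_i)$ with $k_i\ne0$, so that a dot becomes $-i\omega$ and $\partial_j$ becomes $ik_j$. At leading order a diffeomorphism shifts $\gamma_{ij}$ by $k_{(i}v_{j)}$, and its time component shifts $n^i$ by a multiple of $F'k^i$. The gauge is thus completely fixed by
\begin{equation}
k^i\gamma_{ij}=0\,,\qquad k_in^i=0\,.
\end{equation}

The field $\pi$ drops out of both constraints. In~\eqref{eq:ham} it contributes $2F'\Pi^{ij}\partial_i\partial_j\pi$ to each side, leaving $\gamma^i{}_i=0$. In~\eqref{eq:mom} the three-derivative terms reduce to $D_j(D^iD^j-h^{ij}D^2)\chi=\hat R^{ij}D_j\chi$, and $-\frac12Q'\partial^i\dot\pi$ appears on each side, leaving $n^i=0$. In particular, $\gamma_{ij}$ is transverse and traceless (TT).

Of the six equations $\delta S/\delta h_{ij}=0$, the three obtained by contracting with $k_j$ follow from the momentum constraint, by spatial diffeomorphism invariance. The transverse trace contains $F'k^2n$ and determines $n$, which appears in no other equation at this order. We are left with the TT part of~\eqref{eq:evo} and with~\eqref{eq:Ndot}.

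\subsection{Dispersion relation}

In~\eqref{eq:evo} the three-derivative terms cancel between $(D^iD_j\chi)\dot{}$ and $D^iD_j(F'\dot\pi)$. Their two-derivative remainder is $\dot F'\partial^i\partial_j\pi-2NK^{ik}\partial_k\partial_j\chi$. Each of these terms has a free index on a derivative, and so has no TT part. The same is true of the Lie derivative of $K^i{}_j$ along $\delta N^i$. Terms proportional to $\delta^i_j$ are also projected out. Therefore
\begin{equation}\label{eq:grav}
\frac{\ddot\gamma_{ij}}{2N}+NF'K^\TT_{ij}\,\partial^2\pi\simeq\frac F2\,\partial^2\big(\gamma_{ij}+2K^\TT_{ij}\pi\big)\,,
\end{equation}
where $K^\TT_{ij}$ is the traceless part of the background $K_{ij}$ projected orthogonally to $k_i$.

For~\eqref{eq:Ndot}, let $C^{ij}=\frac12\epsilon^{ikl}\epsilon^{jmn}K_{km}K_{ln}$ be the cofactor matrix of $K_{ij}$. Besides $\delta\hat R$, the variations that contain two derivatives are
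\begin{gather}
\delta\dot N\simeq\ddot\pi\,,\qquad \delta(D_iN)\simeq\partial_i\dot\pi\,,\qquad\delta K_{ij}\simeq F'\partial_i\partial_j\pi\,,\nonumber\\
\delta\Sigma\simeq F''\delta\hat R+(2Q'+NQ'')F'\partial^2\pi\,,\\
K_{ij}\delta\hat G^{ij}\simeq\big(2C^{ij}-\tfrac14NQ'\Pi^{ij}\big)\partial_i\partial_j\pi-\tfrac12K^{ij}\partial^2\gamma_{ij}\,.\nonumber
\end{gather}
Substituting them, we find
\begin{equation}\label{eq:scal}
-\Sigma\ddot\pi+2J^i\partial_i\dot\pi+\cG^{ij}\partial_i\partial_j\pi+WK^{ij}\partial^2\gamma_{ij}\simeq0\,,
\end{equation}
with
\begin{align}
J^i&=(2F''\Pi^{ij}+Yh^{ij})D_jN\,;\\
\cG^{ij}&=F'(Vh^{ij}-2W\hat G^{ij})-4WC^{ij}-2F''\dot N\,\Pi^{ij}+2F'F''\big(D^iND^jN-|DN|^2h^{ij}\big)\nonumber\\
&\quad+NQ'(F+NF')\Pi^{ij}-\big(\tfrac14N^2Q'^2F+Y\dot N\big)h^{ij}\,.\label{eq:G}
\end{align}

Define the two quadratic forms
\begin{equation}
\cS(\zeta)=\Sigma\,\omega^2+2\omega J^ik_i-\cG^{ij}k_ik_j\,,\qquad \cT(\zeta)=\omega^2-NFk^2\,.
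\end{equation}
Equations~\eqref{eq:grav} and~\eqref{eq:scal} then follow from the Fourier-space Lagrangian
\begin{equation}\label{eq:L2}
{\cal L}_{(2)}=\frac12\cS\,\pi^2+\frac{\cT}{4N}\gamma_{ij}\gamma^{ij}-Wk^2\,\pi\,K^\TT_{ij}\gamma^{ij}\,.
\end{equation}
The mixing coefficient has been obtained twice, once from each equation, with the same result. The signs in~\eqref{eq:L2} are those of the action. Indeed, $N\cK$ contains $\dot\gamma_{ij}^2/4N$, while by~\eqref{eq:stuck} $\delta S/\delta\pi$ contains minus the time derivative of $\delta S/\delta N$, and hence $-\Sigma\dot N$.

The polarization orthogonal to $K^\TT_{ij}$ propagates on $\cT=0$. The other polarization and the scalar propagate on $\cP=0$, where
\begin{equation}\label{eq:P}
\boxed{\;\cP(\zeta)=\cS(\zeta)\,\cT(\zeta)-NW^2\Big[(\Pi^{ij}k_ik_j)^2-4k^2\,C^{ij}k_ik_j\Big]\;}
\end{equation}
The square bracket equals $2k^4|K^\TT|^2\geq0$, because the transverse $2\times2$ block of $K_{ij}$ has trace $-\Pi^{ij}k_ik_j/k^2$ and determinant $C^{ij}k_ik_j/k^2$. The characteristic polynomial $\cT\cP$ has the form required by~\cite{Reall}. We compare it with known special cases in Appendix~\ref{app:checks}.

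\subsection{Ghost and gradient (in-)stability}\label{sec:def}

An unbounded Hamiltonian in one coordinate system does not imply an instability~\cite{BCEL}, so we do not tie stability to the time $\tau$. We call a covector $\zeta_0$ {\it admissible} at a point if the following hold.
\begin{itemize}
\item \underline{No ghost}: the form~\eqref{eq:L2} is positive definite at $\zeta_0$. Equivalently, $\cT(\zeta_0)>0$ and $\cP(\zeta_0)>0$.
\item \underline{No gradient instability}: for every real $\zeta$, all roots $s$ of $\cP(\zeta+s\zeta_0)$ are real. (For $\cT$ this is automatic.)
\end{itemize}
The background is {\it locally stable} at the point if an admissible covector exists. Otherwise it has a ghost or a gradient instability for every choice of time.

We will use G\aa rding's theorem~\cite{Garding}: if a homogeneous polynomial has the real-root property with respect to $\zeta_0$, then the connected component of $\zeta_0$ in the complement of its zero set is a convex cone, and the property holds with respect to each element of that cone. We apply it to $\cT\cP$. All rays cross a surface with admissible normal in the same direction.

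\subsection{Asymptotically stealth black holes, with or without rotation}\label{sec:nogo}

Let $Q=0$, and suppose that the theory has a flat vacuum at $N=N_0$, so that $U(N_0)=U'(N_0)=0$. Assume that $U''$ and $W$ are non-zero there. Consider any solution that approaches stealth Schwarzschild along a sequence of points with $r\to\infty$. By this we mean that, with $\delta\propto r^{-3/2}$ and in an orthonormal frame,
\begin{equation}\label{eq:fall}
K_{ij}=\delta\,K^0_{ij}+o(\delta)\,;\qquad \hat R_{ij},\ N-N_0=o(\delta^2)\,;\qquad D_iN,\ \dot N=o(\delta)\,,
\end{equation}
where $K^0={\rm diag}(\frac12,-1,-1)$. No symmetry is assumed. These fall-offs leave room for angular momentum; for instance, the Doran slicing of Kerr~\cite{Doran} obeys them.

Along the sequence, $\Sigma\to U''$, $J^i=o(\delta^2)$, and
\begin{equation}
\cG^{ij}=-4W\delta^2C_0^{ij}+o(\delta^2)\,,\qquad C_0={\rm diag}\big(1,-\tfrac12,-\tfrac12\big)\,.
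\end{equation}
Suppose that admissible covectors $\zeta_0=(1,k_0)$ existed at infinitely many of the points. The $k_0$ are bounded, since $\cT(\zeta_0)>0$. Also $\cP(\zeta_0)>0$ implies $\cS(\zeta_0)>0$, so that $U''>0$. Because $C_0$ is indefinite, there is a unit vector $k$ with $WC_0^{ij}k_ik_j>0$. Uniformly for bounded complex $s$,
\begin{equation}
\delta^{-2}\,\cP\big((0,k)+\delta\, s\,\zeta_0\big)\;\to\;-NF\Big[U''s^2+4WC_0^{ij}k_ik_j+\frac{2W^2}{F}|K^{0\,\TT}|^2\Big]\,.
\end{equation}
The limit has non-real zeros. By Hurwitz's theorem so does the left side at large $r$, which is a contradiction.

Thus {\it every solution obeying~\eqref{eq:fall} is locally unstable at large distances, whatever its spin and near-zone geometry.} If instead $N$ is constant and $W=0$, then~\eqref{eq:Ndot} gives $VK=0$. Wherever $K\ne0$ we get $\cS=\Sigma\omega^2$, which is the vanishing sound speed found in~\cite{dRZ}.

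\section{Spherically symmetric backgrounds}

\subsection{Stability conditions}\label{sec:criterion}

Let the background be spherically symmetric, possibly time dependent, with arbitrary $Q$. Split $k_i$ into orthonormal radial and angular parts $k_\parallel$ and $k_\perp$, with $k_\perp^2\approx\ell(\ell+1)/r^2$ for high multipoles. Denote the eigenvalues of $K^i{}_j$ by $(K_r,K_\theta,K_\theta)$, and set $\Delta=K_r-K_\theta$. Equation~\eqref{eq:P} becomes
\begin{equation}\label{eq:Psph}
\cP=\big(\cS_2-\cG_\theta k_\perp^2\big)\big(\cT_2-NFk_\perp^2\big)-NW^2\Delta^2k_\perp^4\,.
\end{equation}
Here $\cG_\theta$ is the angular eigenvalue of $\cG^i{}_j$, and $\cS_2$, $\cT_2$ are the restrictions of $\cS$, $\cT$ to {\it radial} covectors, meaning those with $k_\perp=0$. The odd-parity mode obeys $\cT=0$, and~\eqref{eq:Psph} describes the two even-parity modes.

Consider the following conditions:
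\begin{align}
{\rm(A)}\quad&F\,\cG_\theta>W^2\Delta^2\,;\nonumber\\
{\rm(B)}\quad&\cS_2(\zeta_+)>0\ \text{ and }\ \cT_2(\zeta_+)>0\ \text{ for some radial }\zeta_+\,;\label{eq:ABC}\\
{\rm(C)}\quad&\cS_2(\zeta_-)<0\ \text{ and }\ \cT_2(\zeta_-)<0\ \text{ for some radial }\zeta_-\ne0\,.\nonumber
\end{align}
{\it If they hold, the background is locally stable and $\zeta_+$ is admissible. Conversely, local stability implies (B), the non-strict form of (A) and, when $W\Delta\neq0$, the non-strict form of (C).}

\begin{itemize}
\item \underline{Sufficiency}: After a real shift of $s$, we may take $\zeta$ to be a multiple of $\zeta_-$ plus an angular covector, and we may assume $\zeta\neq0$. By (A) and (C), $\cS(\zeta)<0$, $\cT(\zeta)<0$ and $\cP(\zeta)>0$. By (B), the quadratics $\cS(\zeta+s\zeta_+)$ and $\cT(\zeta+s\zeta_+)$ then each have one positive and one negative root. If $W\Delta k_\perp=0$, these are the four roots of $\cP$. Otherwise $\cP$ is negative at both roots of $\cT$, and positive at $s=0$ and as $s\to\pm\infty$. It again has four real roots.

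\item \underline{Necessity of (A) and (B)}: Rotating an admissible covector about the radial direction keeps it in the same convex cone. Its average $\zeta_+$ is therefore radial and admissible. Since $\cP(\zeta_+)=\cS_2(\zeta_+)\cT_2(\zeta_+)$, (B) follows. For a unit angular $\zeta$, the polynomial $\cP(\zeta+s\zeta_+)$ is quadratic in $s^2$. The product of its two roots is $N(F\cG_\theta-W^2\Delta^2)/\cP(\zeta_+)$, and this must be non-negative.

\item \underline{Necessity of (C)}: Let $W\Delta\ne0$, so that $\cG_\theta>0$. Fix the radial part of $\zeta$, independent of $\zeta_+$. Let $I_\cS$ and $I_\cT$ be the closed intervals of $s$ on which $\cS(\zeta+s\zeta_+)\le0$ and $\cT(\zeta+s\zeta_+)\le0$. Both are non-empty at $k_\perp=0$, because the roots are real. If the non-strict form of (C) fails, they are disjoint there. As $k_\perp$ grows they expand without bound, so at some $k_\perp>0$ they share exactly one endpoint. The product $\cS\cT$ is then non-positive on $I_\cS\cup I_\cT$, and has non-zero derivative outside it. It equals $NW^2\Delta^2k_\perp^4>0$ at just two simple real roots, so the other two roots of $\cP$ are complex.
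\end{itemize}

Conditions (B) and (C) are compatibility conditions between causal cones, of the kind proposed in~\cite{BCEL}. The last argument shows that violating (C) produces a linear instability for oblique wave vectors. Condition (A) shows that $\cG_\theta>0$ is not enough, since mixing with the graviton always tightens the angular bound.

\subsection{Static solutions}

We now set $Q=0$ and consider static solutions with $\phi=qt+\psi(r)$ and $K_\theta\ne0$. As shown in Appendix~\ref{app:bg}, for a suitable normalization of $\tau$ they take the form
\begin{equation}\label{eq:metric}
\rd s^2=-N^2\rd\tau^2+\Big(\frac{\rd r}{N}-u\,\rd\tau\Big)^2+r^2\rd\Omega_2^2=-f\rd t^2+\frac{\rd r^2}{f}+r^2\rd\Omega_2^2\,,\qquad f=N^2-u^2\,.
\end{equation}
We take $u(r)<0$, so that the slices cross the future horizon. With a subscript $r$ on $N$, $u$, $W$ or a bracket denoting $\rd/\rd r$, the field equations are
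\begin{equation}\label{eq:static}
r^2V=2W(N^2-1)\,,\qquad (ru^2)_r=F'\big(r(N^2-1)\big)_r-\tfrac12r^2U'\,.
\end{equation}
The background quantities we need are
\begin{equation}\label{eq:geom}
K_r=u_r\,,\quad K_\theta=\frac ur\,,\quad \hat G^r{}_r=\frac{N^2-1}{r^2}\,,\quad\hat G^\theta{}_\theta=\frac{NN_r}{r}\,,\quad \dot N=uNN_r\,,\quad W_r=-NF''N_r\,.
\end{equation}

A radial covector is $\zeta=-\Omega\,\rd\tau+k_\parallel\rd r/N$, where $\Omega=\omega+uk_\parallel$ is the Killing frequency. The first equation in~\eqref{eq:static} says that $V-2W\hat G^r{}_r=0$. Inserting~\eqref{eq:geom} in $\Sigma$, $J^i$ and $\cG^{ij}$ therefore gives
\begin{align}
\cS_2&=\Big(U''-2F''\frac{N^2-1}{r^2}\Big)\omega^2+\frac{4W_r}{r}\,\Omega^2+\frac{4Wu^2}{r^2}k_\parallel^2\,;\label{eq:S2}\\
\cG_\theta&=F'\Big[V-\frac{2NN_r}{r}(W-rW_r)\Big]-\Big(\frac{2W}{r}+W_r\Big)(u^2)_r-\frac{2u^2W_r}{r}\,.\label{eq:Gth}
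\end{align}
Together with $\Delta=u_r-u/r$, these turn~\eqref{eq:ABC} into explicit inequalities on the functions in the Lagrangian.

\section{Application to hairy black holes}\label{sec:BH}

\subsection{Black holes with primary hair}

In the notation of~\cite{Radial}, the solutions of~\cite{BCKLN,BCHH,BCN} belong to the GLPV theories with
\begin{equation}
G_2=-\frac{2\alpha}{\lambda^2}X^p\,,\qquad G_4=1-\alpha X^p\,,\qquad\cA=1\,.
\end{equation}
The hair is measured by $\xi=\alpha(2p-1)(q^2/2)^p$. We take $p>3/2$, the range in which the mass is finite, and use units with $\lambda=1$. Then $F=N+w$ and $U=2w$, where $w=-\xi N^{1-2p}/(2p-1)$. It follows that $W=2pw$ and $V=2W$, and~\eqref{eq:static} gives the known solution
\begin{equation}\label{eq:sol}
N^2=1+r^2\,,\qquad u^2=r^2+\frac{2m}{r}\,,\qquad m(r)=M-\xi\int_r^\infty\frac{z^2\,\rd z}{(1+z^2)^p}\,.
\end{equation}

Introduce the abbreviations
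\begin{equation}
\eta=-\frac{rW_r}{W}=\frac{(2p-1)r^2}{1+r^2}\,,\qquad \varepsilon=-\frac{\xi}{N^{2p}}\,,\qquad x=\frac{m}{r^3}\,.
\end{equation}
In terms of these, $F'=1-\varepsilon$, $W/F=2p\varepsilon/(2p-1+\varepsilon)$, $u^2=r^2(1+2x)$ and $(u^2)_r=2r(1-\varepsilon-x)$. The first term of~\eqref{eq:S2} vanishes, and we obtain
\begin{equation}\label{eq:prim}
\cS_2=\frac{4W}{r^2}\big(u^2k_\parallel^2-\eta\,\Omega^2\big)\,,\qquad
\cG_\theta=2W\big[\eta-2+2\varepsilon+(2+\eta)x\big]\,,\qquad
\Delta^2=\frac{(\varepsilon+3x)^2}{1+2x}\,.
\end{equation}
The overall factor $W$, whose sign is opposite to that of $\xi$, drops out of the radial characteristics. It does not drop out of~\eqref{eq:ABC}.

\subsection{Positive hair}

As $r\to\infty$ we have $\eta\to2p-1$ and $\varepsilon,x\to0$, so
\begin{equation}
\cG_\theta=2W\big[\,2p-3+o(1)\big]\,.
\end{equation}
For $\xi>0$ this is negative, and even the non-strict form of (A) fails. Hence {\it for every $p>3/2$, every $\xi>0$ and every $M$, the solution is locally unstable at all sufficiently large radii.} This includes the regular black holes and solitons of positive mass, since $m(0)=0$ and $M>0$ require $\xi>0$.

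With $\tau$ as time, $\Sigma=-4W\eta/r^2$ is positive and the instability is an angular gradient instability, with growth rate proportional to $\ell$. There is no conflict with the positive spectra found at $\ell=0,1$~\cite{Radial,Dipole}.

\subsection{Negative hair}

Let $\xi<0$ and $M>0$, so that $W$, $\varepsilon$ and $x$ are positive. Define $r_*$ by
\begin{equation}\label{eq:rstar}
1+r_*^2=\max\Big\{\frac{2p-1}{2p-3}\,,\ p\,,\ |\xi|^{1/p}\Big\}\,.
\end{equation}
For $r>r_*$ we have $\eta>2$, $N^2>p$ and $\varepsilon<1$. In particular, $F>0$ and $F'>0$. We now check~\eqref{eq:ABC} throughout this region.

\begin{itemize}
\item \underline{Condition (A)}: Since $\varepsilon<1$, we have $W/F<1$ and $(\varepsilon+3x)/(1+2x)<3/2$. Therefore
\begin{equation}
\frac WF\,\Delta^2<\frac32(\varepsilon+3x)<4\varepsilon+8x<\frac{\cG_\theta}{W}\,.
\end{equation}

\item \underline{Conditions (B) and (C)}: On the covectors $\zeta_v=v|u|\,\rd\tau-\rd r/N$,
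\begin{equation}
\cS_2=\frac{4Wu^2}{r^2}(1-\eta v^2)\,,\qquad \cT_2=u^2\big[(1+v)^2-\kappa^2\big]\,,\qquad\kappa\equiv\frac{\sqrt{NF}}{|u|}\,.
\end{equation}
Both are negative at $v=-1$, which gives (C). Both are positive for
\begin{equation}\label{eq:v}
\max\{0,\kappa-1\}<v<\eta^{-1/2}\,.
\end{equation}
This interval is non-empty, because
\begin{equation}
\eta\kappa^2=\frac{2p-1+\varepsilon}{1+2x}<2p<2p-\frac{2p-1}{N^2}+2\sqrt\eta=(1+\sqrt\eta)^2\,.
\end{equation}
This gives (B).
\end{itemize}
Any smooth $v(r)$ in the range~\eqref{eq:v} now defines a time function on the whole region,
\begin{equation}\label{eq:time}
\tilde t=\tau-\int\frac{\rd r}{v|u|N}\,,
\end{equation}
whose gradient is everywhere admissible.

It remains to show that the region $r\le r_*$ cannot affect the exterior. The horizon of the metric~\eqref{eq:metric} lies at $f=0$, and that of the gravitons at $NF-u^2=0$. Using $z^2>rz$ in~\eqref{eq:sol} gives $m>M+r\varepsilon N^2/(2p-2)$, so
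\begin{equation}\label{eq:hor}
f\;<\;NF-u^2=f+\frac{\varepsilon N^2}{2p-1}\;<\;f+\frac{\varepsilon N^2}{p-1}\;<\;1-\frac{2M}{r}\,.
\end{equation}
Suppose that $2M>r_*$. The surface $r=2M$ then lies in the stable region and inside both horizons. On it $\kappa<1$, so $\cS_2$ and $\cT_2$ stay positive as $v$ is lowered to zero. Thus $-\rd r$ is admissible and belongs to the same cone as $\rd\tilde t$.

We have shown that {\it for $p>3/2$, $\xi<0$ and $2M>r_*$, the black hole has no ghost or gradient instability anywhere in $r\ge2M$, for either parity and any direction of propagation, and all three modes cross $r=2M$ only inwards.} The inequalities are strict, so the scalar cone is non-degenerate at every finite radius. For $p=2$ and $-9\le\xi<0$, the mass condition is simply
\begin{equation}
M>\frac{\lambda}{\sqrt2}\,.
\end{equation}
The constant is not optimal, but some restriction is needed. At a fixed radius with $\eta<2$, Eq.~\eqref{eq:prim} gives $\cG_\theta<0$ once $M$ and $|\xi|$ are small enough, and that radius is then outside the horizons.

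Note that $\Sigma<0$ on these solutions, so $\rd\tau$ is not admissible. A test of the Hamiltonian in unitary gauge would reject them. Their perturbations must be evolved in a time such as~\eqref{eq:time}.

\subsection{The Horndeski frame}

Primary-hair solutions can be disformally mapped to Horndeski theory~\cite{Axial,Radial}. In our variables, \eqref{eq:NH} is solved by $N_{\rm H}^2=N^2Z$, with $Z=1+\varepsilon/(p-1)$. For $\alpha<0$ the resulting theory is~\eqref{eq:H} with $G_3=0$ and
\begin{equation}\label{eq:Hex}
G_2=\frac{2\varepsilon}{(2p-1)\lambda^2\sqrt Z}\,,\qquad G_4=\frac{1}{\sqrt Z}\Big(1+\frac{\varepsilon}{2p-1}\Big)\,,\qquad X=\frac1Z\Big[\frac{\varepsilon}{(2p-1)|\alpha|}\Big]^{1/p}\,.
\end{equation}
The last relation is monotonic for $0<\varepsilon<1$, so it defines $G_2(X)$ and $G_4(X)$ over the range we need. The metric is
\begin{equation}
\rd s^2_{\rm H}=-f_{\rm H}\rd t_{\rm H}^2+\frac{Z\,\rd r^2}{f_{\rm H}}+r^2\rd\Omega_2^2\,,\qquad f_{\rm H}=f+\frac{\varepsilon N^2}{p-1}=1-\frac{2M}{r}+{\cal O}(r^{2-2p})\,.
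\end{equation}
It is asymptotically flat, and by~\eqref{eq:hor} its horizon also lies outside $r=2M$. An invertible redefinition of the lapse does not change the dispersion relation or the signs of the kinetic terms. Hence {\it the Horndeski theories~\eqref{eq:Hex} have an open two-parameter family of asymptotically flat black holes with time-dependent hair whose exteriors are free of ghost and gradient instabilities.} The instability of~\cite{KTW} therefore does not extend to all such hair.

\subsection{A solution with positive Hamiltonian in unitary gauge}

The requirement used in~\cite{KNTW} is stronger: the Hamiltonian should be positive in coordinates comoving with the scalar. For~\eqref{eq:L2} this amounts to~\eqref{eq:ABC} with $\zeta_+=\rd\tau$ and with $\zeta_-$ at $\omega=0$. It too can be met. Take the Horndeski theory
\begin{equation}
G_4=1-c\sqrt{2X}\,,\qquad G_2=2c\Big[\tfrac13(2X)^{3/2}-(2X)^{1/2}\Big]\,,\qquad 0<c<\tfrac13\,,
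\end{equation}
with $q=1$. Here $\cA=1$, $F=N-c$, $W=-c$ and $V=2c(N^{-2}-1)$. Besides the stealth branch $N=1$, Eq.~\eqref{eq:static} has the solution
\begin{equation}
N=r\,,\qquad f=1-\frac{2m}{r}\,,\qquad m=M+\frac c3\ln r\,.
\end{equation}
On it,
\begin{equation}
\cS_2=\frac{4c}{r^4}\big(\omega^2-r^2u^2k_\parallel^2\big)\,,\quad
\cG_\theta=2c\Big[2+\frac{1}{r^2}+\frac{2c}{3r^3}-\frac{2m}{r^3}\Big]\,,\quad
\Delta=\frac{1}{ru}\Big[1+\frac{c}{3r}-\frac{3m}{r}\Big]\,.
\end{equation}

Let $\frac12\le M\le1$ and $r\ge1$. Then $\frac12\le m\le r$ and $r^2u^2=r^4-r^2+2mr\ge1$, so $\cG_\theta\ge2c$ and $\Delta^2\le4$. Condition (A) follows from $2c(1-c)>4c^2$, and (B) and (C) hold with the stated $\zeta_\pm$. By continuity all three persist slightly below $r=1$. There $\cS_2$ and $\cT_2$ are positive on $\zeta_v$ for all $v\ge0$, since $u^2-NF=2M-1+c>0$ at $r=1$. All modes are therefore trapped. The price is the logarithm in $m$: although $f\to1$, the total mass is not finite.

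\section{Discussion}

We have derived the short-wavelength dynamics of the theories~\eqref{eq:S} on an arbitrary background with a time-like scalar gradient. Once the constraints are solved, the scalar couples to a single graviton polarization, with strength $WK^\TT_{ij}$. For these theories, the operator-by-operator constraints of the decoupling limit can then be replaced by the criterion~\eqref{eq:ABC}, which can establish the absence of ghost and gradient instabilities as well as their presence. Among the finite-mass power-law black holes with primary hair, it excludes all those with $\xi>0$ and is satisfied by all sufficiently heavy ones with $\xi<0$.

The analysis is local and linear. It does not exclude slowly growing modes with wavelengths comparable to the size of the black hole, for which the coupled $\ell\ge2$ master equations are needed. Our results indicate how to pose that problem when $\xi<0$. The scalar cone extends outside the light cone, and both radial scalar characteristics point inwards at every $r>r_*$. Scalar data should therefore be given at large radius, with no condition at the singularity. We have also not estimated the strong-coupling scale, which matters because the coefficient $W$ in~\eqref{eq:prim} decays at infinity, and we have not included matter.

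Two classes of operators in the EFT of~\cite{MY,KNTW} lie outside~\eqref{eq:S}. The first comes from $G_5$ and from cubic DHOST terms. The second consists of scordatura terms~\cite{Scordatura}, which add higher powers of $k$ and can cut off the instabilities found above. Finally, \eqref{eq:P} requires no separation of variables. It can be evaluated point by point on numerically constructed rotating black holes, such as those of~\cite{CG}, wherever the scalar gradient is time-like and the action has the form~\eqref{eq:S}.

\appendix

\section{Background equations of motion}\label{app:bg}

To derive~\eqref{eq:Ndot}, contract~\eqref{eq:evo} with $2\Pi^j{}_i$ and with $\delta^j_i$:
\begin{align}
\dot\cK&=-NK\cK+2\Pi^{ij}D_iD_jF-2FK^{ij}\hat G_{ij}+K(U-Q'\dot N)\,;\\
\dot K&=-NK^2+D^2F-\tfrac14\big(F\hat R+3U+3N\cK\big)+\tfrac34Q'\dot N\,.
\end{align}
From $\dot h_{ij}=2NK_{ij}$ and~\eqref{eq:mom},
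\begin{align}
\dot{\hat R}&=-2NK^{ij}\hat R_{ij}+2D_iD_j(N\Pi^{ij})\nonumber\\
&=-2NK^{ij}\hat R_{ij}+2\Pi^{ij}D_iD_jN-2Q'|DN|^2-ND^2Q\,.
\end{align}
Insert these in the time derivative of~\eqref{eq:ham},
\begin{equation}
\big[F''\hat R+U''+(Q'+NQ'')K\big]\dot N=\dot\cK-F'\dot{\hat R}-NQ'\dot K\,.
\end{equation}
The terms in $\dot N$ add up to $\Sigma\dot N$. Second derivatives of $N$ enter only through
\begin{equation}
D_iD_jF-F'D_iD_jN=F''D_iND_jN\,,\qquad F'D^2Q-Q'D^2F=(F'Q''-F''Q')|DN|^2\,.
\end{equation}
Using~\eqref{eq:ham} to write $-NK\cK+N^2Q'K^2=-NK(F'\hat R+U')$ then gives~\eqref{eq:Ndot}.

For static solutions with $Q=0$, take $h_{rr}=1/y(r)$ and $N^r=-uN$. The extrinsic curvature has eigenvalues
\begin{equation}
K_\theta=\frac ur\,,\qquad K_r=u_r+\frac u2\Big(\ln\frac{N^2}{y}\Big)_r\,.
\end{equation}
The momentum constraint is $(rK_\theta)_r=K_r$, so $y/N^2$ is constant. We set it to one by rescaling $\tau$, which fixes $q$. Then
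\begin{equation}
\cK=-\frac{2}{r^2}(ru^2)_r\,,\qquad \hat R=\frac{2}{r^2}\big(r(1-N^2)\big)_r\,,
\end{equation}
and~\eqref{eq:ham} is the second equation in~\eqref{eq:static}. The equation for $h_{rr}$ reads
\begin{equation}
\dot\Pi^r{}_r+NK\Pi^r{}_r=-F\hat G^r{}_r-\frac{2N^2F'N_r}{r}+\frac12(U+N\cK)\,.
\end{equation}
Its left side equals $N\cK$. Eliminating $\cK$ with~\eqref{eq:ham} gives the first equation in~\eqref{eq:static}. The angular equation follows from radial diffeomorphism invariance.

\section{Comparison with known limits}\label{app:checks}

\begin{itemize}
\item \underline{Flat cosmology}: Let $K_{ij}=Hh_{ij}$, $\dot a/a=NH$ and $\Theta=H+NQ'/4$. In our variables, the standard action for the curvature perturbation~\cite{KYY} gives
\begin{equation}
\Sigma\,\omega^2=4\Theta^2\Big[\frac1a\frac{\rd}{\rd\tau}\Big(\frac{aF'}{\Theta}\Big)-F\Big]k^2\,.
\end{equation}
The background obeys $4\dot H=-V+3N^2Q'H+\dot Q$. The coefficient of $k^2$ thus becomes
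\begin{equation}
F'V-4WH^2+4HF''\dot N-2NQ'H(F+NF')-\tfrac14N^2Q'^2F-Y\dot N\,,
\end{equation}
in agreement with~\eqref{eq:G}.

\item \underline{Stealth Schwarzschild}: Set $N_{\rm H}=1$, $g_1=\cA$ and $g_2=-G_4+4XG_{4,X}+4X^2G_{4,XX}$. Then $\rd N/\rd N_{\rm H}=-g_2/g_1^2$, $W=G_4+g_1^2/g_2$, $\Sigma=4X^2G_{2,XX}\,g_1^4/g_2^2$ and $K_\theta^2=g_1^2r_s/r^3$. The squared radial sound speed is
\begin{equation}
-\frac{4WK_\theta^2}{\Sigma}=-\frac{g_2(g_1^2+G_4g_2)}{g_1^2X^2G_{2,XX}}\,\frac{r_s}{r^3}\,.
\end{equation}
This is Eq.~(4.12) of~\cite{KTW}, including its gravitational corrections.

\item \underline{Primary hair}: By~\eqref{eq:prim}, the radial scalar characteristics satisfy
\begin{equation}
\Big|\frac{\rd r}{\rd\tau}\Big|=\frac{N|u|}{\sqrt\eta}=\frac{(1+r^2)\sqrt{1+r^2-f}}{\sqrt{2p-1}\;r}\,.
\end{equation}
This is the speed found for the monopole in Eq.~(3.16) of~\cite{Radial}, and for the dipole in Eq.~(3.7) of~\cite{Dipole}.
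\end{itemize}

\end{document}
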